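\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cn}{\mathrm{cr}}
\newcommand{\lcr}{\overline{\mathrm{cr}}}
\newcommand{\cut}[1]{\|#1\|_{\Box}}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{1mm}}

\title{Approximating the rectilinear crossing number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rectilinear crossing number} $\lcr(G)$ is the least number of
crossing pairs of edges that can be achieved when a graph $G$ is drawn in the
plane with straight edges. Fox, Pach, and Suk showed that a drawing of an
$n$-vertex graph within $O(n^4/(\log\log n)^{\delta})$ of this optimum can be
found deterministically in time $n^{2+o(1)}$. Their proof relies on a
semi-algebraic regularity lemma and on an expander-based algorithm for weak
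regular partitions.

In this paper, we give a short proof that needs neither, and we obtain the
explicit exponent $\delta=1/8$. The algorithm selects a few vertices by greedy
halving and groups all vertices according to their neighbors among the selected
ones. The only result we quote is the standard algorithm for solving polynomial
inequalities.
\end{abstract}

\section{Introduction}

In a \emph{straight-line drawing} of a graph $G$, the vertices are distinct
points of the plane in \emph{general position} (no three on a line), and the
edges are the segments between them. Two edges \emph{cross} if they share an
interior point. The smallest possible number of crossing pairs of edges is
called the \emph{rectilinear crossing number} of $G$ and is written $\lcr(G)$.
Schaefer's survey \cite{S2} covers this parameter and its many relatives.

Exact computation of $\lcr(G)$ is NP-hard \cite{B}, and the decision problem is
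complete for the existential theory of the reals \cite{S10}. Approximation
algorithms for crossing numbers were first developed for graphs of bounded
degree; see Leighton and Rao \cite{LR} and Even, Guha, and Schieber \cite{EGS}.
The dense case was treated by Fox, Pach, and Suk \cite{FPS}, who proved the
following theorem with an unspecified constant $\delta>0$. Our aim is to give a
simpler proof.

\begin{theorem}\label{main}
Given a graph $G$ on $n$ vertices, one can compute, deterministically and in
time $n^{2+o(1)}$, a straight-line drawing of $G$ in which at most
$$\lcr(G)+O\left(n^4/(\log\log n)^{\delta}\right)$$
pairs of edges cross, where $\delta=1/8$.
\end{theorem}

By the Crossing Lemma \cite{Aj,L}, a graph with $\Omega(n^2)$ edges has
$\lcr(G)=\Omega(n^4)$. As observed in \cite{FPS}, the additive error is then
negligible.

\begin{corollary}
For fixed $\varepsilon>0$ and $n$-vertex graphs $G$ with at least
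$\varepsilon n^2$ edges, the drawing in Theorem~\ref{main} has
$(1+o(1))\lcr(G)$ crossing pairs.
\end{corollary}

We keep the plan of \cite{FPS}: partition the vertices, draw the small weighted
graph of parts optimally, and replace its vertices by clusters. Sol\'e-Pi
\cite{So} adapted the same plan to the ordinary crossing number. In \cite{FPS},
it is carried out with the help of two substantial theorems, and we dispense
with both.

The first is the polynomial regularity lemma for semi-algebraic hypergraphs
\cite{FPS2}, which is used to show that graphs close in cut-distance have
similar crossing numbers. We prove this directly by fixing one segment and
noting that the segments crossing it are described by two chains of sets
(Lemma~\ref{cross}).

The second is the algorithm of Dellamonica et al.~\cite{DKM} for the weak
regularity lemma of Frieze and Kannan \cite{FK}. That algorithm, like the later
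ones of Fox, Lov\'asz, and Zhao \cite{FLZ} and of Ivan and Vladu \cite{IV},
repeatedly uses an expander to detect an irregularity and then corrects it. We
write the partition down at once from the neighborhoods of a greedily chosen
sample (Lemmas~\ref{sample} and~\ref{partition}). The parts need not have equal
sizes.

\medskip

\noindent\textbf{Organization.} Section~\ref{ordersect} shows how to list small
point configurations and how to blow them up. Section~\ref{cutsect} contains the
two replacements just described. Theorem~\ref{main} is proved in
Section~\ref{algorithm}, and Section~\ref{remarks} closes with two remarks.

Logarithms are binary throughout, and every algorithm is deterministic.

\section{Order types and blow-ups}\label{ordersect}

The \emph{orientation} of three points $p_i=(x_i,y_i)$, $i=1,2,3$, is the sign
of
$$[p_1,p_2,p_3]=(x_2-x_1)(y_3-y_1)-(x_3-x_1)(y_2-y_1).$$
The \emph{order type} of a point sequence in general position records the
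orientations of all its triples \cite{GP}. It determines which segments cross,
since two segments with four distinct endpoints cross exactly when the line of
each separates the endpoints of the other.

As in \cite{FPS}, we enumerate order types by means of a general algorithm of
Basu, Pollack, and Roy. The form below comes from
\cite[Theorem 4.1.2 and its proof]{BPR} and is recorded in
\cite[Section 2.1]{SZ}.

\begin{theorem}[\cite{BPR}]\label{BPR}
Let $f_1,\ldots,f_r$ be polynomials in $\ell$ variables, of degree at most $2$
and with coefficients in $\{-1,0,1\}$. In time $(2r)^{O(\ell)}$ one can decide
whether the system $f_1>0,\ldots,f_r>0$ has a real solution and, if so, find a
rational solution whose coordinates have $2^{O(\ell)}$ bits.
\end{theorem}

Apply this with $\ell=2K$ to each of the $2^{\binom K3}$ ways of prescribing the
signs of the polynomials $[q_i,q_j,q_h]$, $1\le i<j<h\le K$, and clear
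denominators. We obtain the following.

\begin{lemma}\label{list}
In time $2^{O(K^3)}$ one can list a representative $q=(q_1,\ldots,q_K)$ of every
order type of $K$ points, with integer coordinates of $2^{O(K)}$ bits.
\end{lemma}

The next lemma turns each point of such a sequence into a cluster.

\begin{lemma}\label{blowup}
Let $q_1,\ldots,q_K\in\ZZ^2$ be in general position, with coordinates at most
$R\ge1$ in absolute value, and let $V_1,\ldots,V_K$ partition $\{1,\ldots,n\}$.
For an integer $L\ge10Rn^3$, set
$$p_v=Lq_i+(v,v^2)\qquad\mbox{for }v\in V_i.$$
Then $p_1,\ldots,p_n$ are in general position. If $u,v,w$ lie in distinct parts
$V_i,V_j,V_h$, then $(p_u,p_v,p_w)$ has the same orientation as $(q_i,q_j,q_h)$.
\end{lemma}

\begin{proof}
Take distinct $u\in V_i$, $v\in V_j$, $w\in V_h$, where the parts may coincide.
Then
$$[p_u,p_v,p_w]=[q_i,q_j,q_h]L^2+c_1L+c_0,$$
where all coefficients are integers, $|c_1|\le8Rn^2$, and
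$c_0=(v-u)(w-u)(w-v)\neq0$. Since $L>|c_1|+|c_0|$, this expression has the sign
of its leading nonzero coefficient.
\end{proof}

\section{Cut-distance and weak regular partitions}\label{cutsect}

Let $V=\{1,\ldots,n\}$. The \emph{cut-distance} between two $n\times n$ matrices
$A$ and $B$ is $\cut{A-B}$, where
$$\cut{M}=\max_{x,y\in\{0,1\}^n}|x^{\top}My|.$$
For a point sequence $p=(p_v)_{v\in V}$ in general position, put
$\chi_p(u,v,s,t)=1$ if $u,v,s,t$ are distinct and $p_up_v$ crosses $p_sp_t$, and
put $\chi_p(u,v,s,t)=0$ otherwise. For a symmetric matrix $A$, define
$$\cn(A,p)=\frac18\sum_{u,v,s,t\in V}A_{uv}A_{st}\,\chi_p(u,v,s,t).$$
When $A$ is the adjacency matrix of a graph, this is the number of crossing
pairs of edges in its drawing on $p$.

We first show that $\cn(A,p)$ is continuous in the cut-distance. The proof uses
the standard device of approximating a monotone region by a staircase of
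rectangles; compare \cite{BJR}.

\begin{lemma}\label{cross}
Let $A$ and $B$ be symmetric $n\times n$ matrices with entries in $[0,1]$, and
let $\cut{A-B}\le\varepsilon n^2$, where $\varepsilon>0$. Then every $p$ in
general position satisfies
$$|\cn(A,p)-\cn(B,p)|\le3\sqrt{\varepsilon}\,n^4.$$
\end{lemma}

\begin{proof}
We may assume $\varepsilon\le1$. Write $M=A-B$. As
$\chi_p(u,v,s,t)=\chi_p(s,t,u,v)$, we have
$$\cn(A,p)-\cn(B,p)=\frac18\sum_{s\ne t}(A_{st}+B_{st})
  \sum_{u,v}M_{uv}\,\chi_p(u,v,s,t).$$
So it suffices to bound each inner sum by $12\sqrt\varepsilon\,n^2$ in absolute
value.

Fix $s\neq t$, and choose coordinates in which $p_s=(\alpha,0)$ and
$p_t=(\beta,0)$, with $\alpha<\beta$. Let $U$ and $W$ be the sets of vertices
above and below the $x$-axis, respectively. For $u\in U$ and
$\gamma\in\{\alpha,\beta\}$, let $T_\gamma(u)$ consist of those $w\in W$ for
which $p_up_w$ meets the axis to the left of $(\gamma,0)$. Then
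$T_\alpha(u)\subseteq T_\beta(u)$, and $p_up_w$ crosses $p_sp_t$ if and only if
$w\in T_\beta(u)\setminus T_\alpha(u)$. Hence the inner sum equals
$2(\sigma_\beta-\sigma_\alpha)$, where
$$\sigma_\gamma=\sum_{u\in U}\ \sum_{w\in T_\gamma(u)}M_{uw}.$$

Now fix $\gamma$. The set $T_\gamma(u)$ is the part of $W$ to the left of the
line through $p_u$ and $(\gamma,0)$. All these lines pass through the same point
of the axis, so the sets $T_\gamma(u)$, $u\in U$, form a chain under inclusion.
Let $m=\lceil\varepsilon^{-1/2}\rceil$, and divide $U$ into at most $m$ groups
according to the value of $\lfloor m|T_\gamma(u)|/n\rfloor$. Replace each
$T_\gamma(u)$ by the smallest such set in the group of $u$. Each set loses fewer
than $n/m$ elements, so $\sigma_\gamma$ changes by at most $n^2/m$. Afterwards,
each group contributes the sum of the entries of a submatrix of $M$, which is at
most $\varepsilon n^2$ in absolute value. Thus
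$$|\sigma_\gamma|\le m\varepsilon n^2+n^2/m\le3\sqrt\varepsilon\,n^2,$$
as required.
\end{proof}

For the rest of this section, $G$ is a graph on $V$ with adjacency matrix $A$,
and $k$ and $n$ are powers of two with $2\le k\le n$. Let $a_v\in\{0,1\}^n$ be
the indicator vector of the neighborhood of $v$. For $v\in V$ and nonempty
$S\subseteq V$, put
$$Q_v=\frac1n\,a_va_v^{\top},\qquad Q_S=\frac1{|S|}\sum_{v\in S}Q_v.$$
In particular, $Q_V=A^2/n^2$. We give matrices the inner product
$\langle M,N\rangle=\sum_{u,v}M_{uv}N_{uv}$ and the associated norm $\|M\|$, and
write $|x|$ for the Euclidean length of a vector. Note that
\begin{equation}\label{gram}
\langle Q_u,Q_v\rangle=(a_u\cdot a_v)^2/n^2\in[0,1],
\end{equation}
and that this number can be computed with $O(n)$ arithmetic operations.

We now find a small set $S$ with $Q_S$ close to $Q_V$. The method is the
classical greedy balancing of vectors \cite{AS}, applied in blocks as in the
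construction of $\varepsilon$-approximations by halving \cite{CM}. Halving is
used in a similar way for kernel means in \cite{DM,PT}.

\begin{lemma}\label{sample}
With $O(kn^2\log^2n)$ operations on integers of $O(\log n)$ bits, one can find a
set $S$ of $k$ vertices such that $\|Q_S-Q_V\|\le4/\sqrt k$.
\end{lemma}

\begin{proof}
We first halve a single block $Y\subseteq V$ of even size $b$. Go through its
vertices two at a time, keeping one and dropping the other. Let $D$ be the sum
of $Q_w$ over the vertices kept so far, minus the sum over those dropped so far.
Name the next pair $u,v$ so that $\langle D,Q_u\rangle\le\langle D,Q_v\rangle$,
and keep $u$. By (\ref{gram}),
$$\|D+Q_u-Q_v\|^2\le\|D\|^2+\|Q_u-Q_v\|^2\le\|D\|^2+2.$$
At the end $\|D\|^2\le b$, so the set $Y'$ of kept vertices satisfies
$$\|Q_{Y'}-Q_Y\|=\|D\|/b\le1/\sqrt b.$$
The matrix $D$ is never formed. The comparisons require only the integers
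$(a_u\cdot a_v)^2$ for $u,v\in Y$, and so cost $O(b^2n)$ operations in total.

Let $b_0$ be the least power of two with $b_0\ge k\log^2n$, and start from
$S=V$. While $m=|S|$ exceeds $k$, split $S$ into blocks of size
$b=\min(m,b_0)$ and halve every block. Since $Q_S$ is the average of $Q_Y$ over
the blocks, such a round changes $Q_S$ by at most
$b^{-1/2}\le b_0^{-1/2}+m^{-1/2}$ in norm. It costs $O(mb_0n)$ operations.
Summing over $m=n,n/2,\ldots,2k$, the cost is $O(b_0n^2)$ and the change is at
most
$$\frac{\log n}{\sqrt{b_0}}+\frac1{\sqrt k}\sum_{j\ge1}2^{-j/2}
  \le\frac{2+\sqrt2}{\sqrt k}<\frac4{\sqrt k}.$$
\end{proof}

Given $S$ from Lemma~\ref{sample}, put two vertices in the same part if they
have the same neighbors in $S$ and are congruent modulo $k$. This defines a
partition $V=V_1\cup\cdots\cup V_K$ into $K\le k2^k$ nonempty parts, each of
size at most $n/k$. Define a $K\times K$ matrix $H$ and an $n\times n$ matrix
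$B$ by
\begin{equation}\label{HB}
H_{ij}=\sum_{u\in V_i,\,v\in V_j}A_{uv},\qquad
B_{uv}=\frac{H_{ij}}{|V_i||V_j|}\quad(u\in V_i,\ v\in V_j).
\end{equation}
The next lemma says that the partition is regular in the sense of Frieze and
Kannan. The idea of obtaining regular partitions from the neighborhoods of a
\emph{random} sample is known (see Tao \cite{T}), as is the link between weak
regularity and the square of the adjacency matrix (see Lov\'asz and Szegedy
\cite{LS}).

\begin{lemma}\label{partition}
We have $\cut{A-B}\le4k^{-1/4}n^2$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $\RR^n$ onto the vectors that are
constant on every part. It averages over parts, so $B=PAP$. Let
$x\in\{0,1\}^n$ and $z=x-Px$, so that $|z|^2\le n$. For $s\in S$, the vector
$a_s$ is constant on every part, whence $a_s\cdot z=0$. Therefore
$z^{\top}Q_Sz=0$, and
$$|Az|^2=n^2z^{\top}(Q_V-Q_S)z\le n^2\,\|Q_V-Q_S\|\,|z|^2\le4k^{-1/2}n^3.$$
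Now for any $x,y\in\{0,1\}^n$,
$$x^{\top}(A-B)y=x^{\top}A(y-Py)+(Py)^{\top}A(x-Px).$$
By the Cauchy--Schwarz inequality, each term on the right has absolute value at
most $\sqrt n\cdot2k^{-1/4}n^{3/2}=2k^{-1/4}n^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{algorithm}

We may assume that $n$ is large. Adding isolated vertices does not change
$\lcr(G)$, so we may also assume that $n$ is a power of two.

\medskip

\noindent\textbf{The algorithm.} Input: a graph $G$ on $V=\{1,\ldots,n\}$, with
adjacency matrix $A$.

\begin{enumerate}
\item Let $k$ be the largest power of two with $k\le\frac14\log\log n$. Find the
set $S$ of Lemma~\ref{sample}, the resulting partition $V_1,\ldots,V_K$, and the
matrix $H$ in (\ref{HB}).

\item Among the sequences listed in Lemma~\ref{list}, choose
$q=(q_1,\ldots,q_K)$ to minimize $\cn(H,q)$.

\item Return the drawing of $G$ on the points $p_v=Lq_i+(v,v^2)$ of
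Lemma~\ref{blowup}, with $L=10Rn^3$.
\end{enumerate}

Step 1 takes $n^{2+o(1)}$ time. Since $K\le k(\log n)^{1/4}$, we have
$K^3=o(\log n)$, so Step 2 takes $n^{o(1)}$ time. All coordinates have
$n^{o(1)}$ bits, and the total running time is $n^{2+o(1)}$.

It remains to estimate $\cn(A,p)$, the number of crossing pairs in the output.
By Lemma~\ref{blowup}, the quadruples whose vertices lie in four distinct parts
contribute exactly $\cn(H,q)$. At most $6n^4/k$ ordered quadruples have two
entries in the same part, and each contributes at most $1/8$. Hence
\begin{equation}\label{one}
\cn(A,p)\le\cn(H,q)+n^4/k.
\end{equation}

Let $p^*$ be an optimal drawing of $G$, so that $\cn(A,p^*)=\lcr(G)$. Choose
$v_i\in V_i$ uniformly and independently for $1\le i\le K$, and let
$q'=(p^*_{v_1},\ldots,p^*_{v_K})$. The order type of $q'$ was examined in
Step 2, so $\cn(H,q)\le\cn(H,q')$ for every outcome. Four vertices
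$u\in V_i$, $v\in V_j$, $s\in V_h$, $t\in V_l$ from distinct parts are all
chosen with probability $1/(|V_i||V_j||V_h||V_l|)$, and this probability times
$H_{ij}H_{hl}$ is $B_{uv}B_{st}$. Thus the expectation of $\cn(H,q')$ consists
of those terms of $\cn(B,p^*)$ that involve four distinct parts. The other terms
are nonnegative, and so
\begin{equation}\label{two}
\cn(H,q)\le\cn(B,p^*).
\end{equation}

Finally, Lemma~\ref{partition} allows us to apply Lemma~\ref{cross} with
$\varepsilon=4k^{-1/4}$, which gives
\begin{equation}\label{three}
\cn(B,p^*)\le\lcr(G)+6k^{-1/8}n^4.
\end{equation}
By (\ref{one}), (\ref{two}), and (\ref{three}),
$$\cn(A,p)\le\lcr(G)+7k^{-1/8}n^4.$$
As $k>\frac18\log\log n$, Theorem~\ref{main} follows. \hspace*{\fill}$\Box$

\section{Concluding remarks}\label{remarks}

\noindent\textbf{Quasi-random graphs.} Lemma~\ref{cross} also gives the second
theorem of \cite{FPS}. Let $J$ be the all-ones matrix, and suppose that the
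adjacency matrices of the $n$-vertex graphs $G_n$ satisfy
$\cut{A_n-\rho J}=o(n^2)$ for a fixed $0<\rho<1$. Then
$\cn(A_n,p)=\rho^2\cn(J,p)+o(n^4)$ uniformly in $p$. Minimizing over $p$ yields
$\lcr(G_n)=(1+o(1))\rho^2\,\lcr(K_n)$.

\medskip

\noindent\textbf{Triple points.} In \cite{FPS}, drawings are also assumed to
have no point interior to three edges. This convention does not affect
$\lcr(G)$, because small perturbations preserve the order type. If desired, the
output can be made to obey it by changing Step 3 to
$$p_v=Lq_i+(\tau_v,\tau_v^2),\qquad
\tau_v=\sum_{j=0}^5v^jz^{4^j},\qquad z=n^{16},\qquad L=20R\tau_n^6.$$
The $\tau_v$ are increasing positive integers of $O(\log n)$ bits, so the
running time is unchanged, and Lemma~\ref{blowup} applies with the labels
$\tau_v$ in place of $v$.

Three edges with a common interior point would have six distinct endpoints
$v_1,\ldots,v_6$. Write $t_i=\tau_{v_i}$. The three lines
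$p_{v_1}p_{v_2}$, $p_{v_3}p_{v_4}$, $p_{v_5}p_{v_6}$ can be concurrent only if
the determinant of their coefficient vectors vanishes. This determinant is an
integer polynomial in $L$ with constant term
$\pm(t_1-t_2)(t_3-t_4)(t_5-t_6)F$, where
$$F=\det\begin{pmatrix}
1&\ t_1+t_2\ &t_1t_2\\ 1&\ t_3+t_4\ &t_3t_4\\ 1&\ t_5+t_6\ &t_5t_6
\end{pmatrix}.$$
The Vandermonde substitution $t_i=\sum_{j=0}^5v_i^jz_j$ is invertible, so it
turns $F$ into a nonzero cubic form in $z_0,\ldots,z_5$, with integer
coefficients of size $O(n^{15})$. Setting $z_j=z^{4^j}$ sends distinct monomials
to distinct powers of $z$. A positive integer root of a nonzero integer
polynomial divides its lowest nonzero coefficient, so $F\ne0$ at $z=n^{16}$.
The constant term above is therefore nonzero, and its absolute value is at most
$12\tau_n^6<L$. By the same divisibility, $L$ is not a root, and the three lines
are not concurrent.

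\end{document}
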